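\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\TPS}{\mathrm{TPS}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Exact Guarantees for Online Maximin Share Allocation\\ with Known Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents arrive one at a time, each with one of $k$ additive valuations listed in advance, and each leaves at once with a bundle of indivisible goods.
Let $\alpha_k$ be the largest fraction of maximin share (MMS) that a deterministic policy can guarantee to all of them.
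Zhou proved that $(1/\sqrt2-o(1))/\sqrt k\le\alpha_k\le(\sqrt2+o(1))/\sqrt k$ and asked whether the upper coefficient is the true one.
We show that the coefficient is $1$, and we find $\alpha_k$ exactly for infinitely many $k$.
For $k\ge10^8$, a polynomial-time algorithm gives every agent at least $1/(\sqrt k-\frac12+\frac3{\sqrt k})$ of her truncated proportional share, and hence of her MMS.
The term $-\frac12$ is best possible.
For every prime power $q\ge10^4$, we prove that $\alpha_k=1/q$ throughout the range $q^2+q+1\le k\le q^2+q+1+q/300$.
For the truncated proportional share, the optimal fraction is $1/q$ at $k=q^2+q+1$ and $(q+1)/(q^2+q+1)$ at $k=q^2+q+2$.
The two benchmarks therefore have different optimal guarantees.
\end{abstract}

\section{Introduction}
Three agents are to share nine goods, which we identify with the points of the plane $\mathbb F_3^2$. The agent who comes first values each good at one, so her maximin share (MMS) is three. For each of the twelve lines, there is also a type that values the three points of that line at one and all other goods at zero. Such a type has MMS one. Any two goods lie on a line. If the first agent leaves with two goods, both remaining agents may have the type of that line, and one of them gets nothing she values. Thus thirteen types hold the allocator to a third of MMS. With two arrivals and binary valuations, this takes sixteen types~\cite[Theorem~4.2]{Zhou}.

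What is the best fraction $\alpha_k$ that can be promised with $k$ known types and any known number of agents? Kulkarni, Mehta, and Shahkar~\cite{KMS} posed the problem and proved $1/k\le\alpha_k\le2/(\sqrt k-2)$ for $k>4$. Zhou~\cite[Theorem~3.1 and Proposition~4.1]{Zhou} found the order of $\alpha_k$ by proving
\[
 \frac1{\sqrt{2k}+432}\le\alpha_k\le\frac{\sqrt2+o(1)}{\sqrt k},
\]
and asked whether $\sqrt k\,\alpha_k\to\sqrt2$.\footnote{The arXiv record of~\cite{Zhou} is also listed under the title \emph{Sharp Asymptotics for Online Maximin Share Allocation with Known Types}. We have seen only the text cited here, and all comparisons and numbered references are to that text. If another version determines the leading coefficient, priority for that coefficient belongs there. Our main contributions are the second-order term and the exact values.}
Larger planes show that the answer is no. We prove that every affine plane of sufficiently large order gives a worst instance for its number of types, with no error term.

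\subsection{Results and techniques}
\paragraph{An algorithm with the optimal second-order term.}
For $k\ge10^8$, \emph{Color-and-Select} (Algorithm~\ref{alg:main}) gives each agent a fraction $1/\lambda_k$ of her truncated proportional share (TPS). Here $\lambda_k$ is an explicit rational number smaller than $\sqrt k-\frac12+\frac3{\sqrt k}$ (Theorem~\ref{thm:main}).

The value is decided in one round, the first in which no single good satisfies the arriving agent. In that round we join two goods when some type regards both as large, and we give the agent an independent set. The graph is a union of at most $k-1$ cliques, so it can be colored with few colors. An arbitrary color class may still harm too many types at once. We therefore set aside goods that are worth much more to the other types than to the current agent. A stability form of a Fisher-type inequality shows that this saves enough colors to pay for the value set aside. The resulting bundle leaves so much room that all later rounds can use Zhou's selection rule.

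\paragraph{Matching instances.}
Affine and projective planes of order $q$ show that $1/\lambda_k$ is the exact TPS optimum at $k=q^2+q+1$ and $k=q^2+q+2$, for every prime power $q\ge10^4$. At the first of these it is also the exact MMS optimum. It follows that $\sqrt k\,\alpha_k\to1$ and $\limsup_k(1/\alpha_k-\sqrt k)=-\frac12$ (Corollary~\ref{cor:exact}).

\paragraph{Exact values on intervals.}
An MMS partition carries more information than the total weight behind TPS. Using it, we show that $\alpha_k$ stays equal to $1/q$ when up to $q/300$ further types are added (Theorem~\ref{thm:plateau}). The TPS optimum drops as soon as one type is added. Table~\ref{tab:bounds} collects the results.

\begin{table}[tb]
\caption{Deterministic guarantees for any number of agents. In the last three rows, $q\ge10^4$ is a prime power.}
\label{tab:bounds}
\centering\small
\begin{tabular}{@{}llccl@{}}
\toprule
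Number of types & Share & Lower bound & Upper bound & Result\\
\midrule
Any $k$ & MMS & $1/(\sqrt{2k}+432)$ & $(\sqrt2+o(1))/\sqrt k$ & \cite{Zhou}\\
$k\ge10^8$ & both & $1/(\sqrt k-\frac12+\frac3{\sqrt k})$ & $1/(\sqrt k-O(k^{0.2625}))$ & Cor.~\ref{cor:exact}\\
$k=q^2+q+1$ & both & $1/q$ & $1/q$ & Cor.~\ref{cor:exact}\\
$k=q^2+q+2$ & TPS & $1/(q+\frac1{q+1})$ & $1/(q+\frac1{q+1})$ & Cor.~\ref{cor:exact}\\
$0\le k-(q^2+q+1)\le\frac q{300}$ & MMS & $1/q$ & $1/q$ & Thm.~\ref{thm:plateau}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
The maximin share is due to Budish~\cite{Budish}, and the truncated proportional share to Babaioff, Ezra, and Feige~\cite{BEF}. For arriving agents, Chawla et al.~\cite{SOS} introduced the randomized rule that gives either one valuable good or one good from each sorted bucket. Zhou~\cite{Zhou} made this rule deterministic for known types, using a product potential and conditional expectations~\cite{Raghavan}. Section~\ref{sec:later} is Zhou's argument for later samples with different constants. The idea of giving the first agent an independent set also appears in~\cite[Theorem~4.2]{Zhou}, for two arrivals and binary valuations. Our hard instances follow the pattern of~\cite{KMS}, in which a type that values everything is followed by a type that needed two of the goods just taken. Li, Lin, Miao, and Wu~\cite{LLMW} study arriving agents with chores. A separate literature fixes the agents and lets the goods arrive~\cite{ZBW,ChenZhu}.

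Covering all pairs of a set by a few large blocks is a classical problem. The basic degree count is Sch\"onheim's~\cite{Sch}. Todorov~\cite{Tod} and F\"uredi~\cite{Fur} studied the range near finite planes, and Horsley~\cite{Hor} extended Fisher's inequality to coverings by examining the pairs that are covered more than once. Lemma~\ref{lem:fisher} is a second-moment argument in this tradition, and we claim no novelty for it as a statement about coverings. We need it for graphs of large minimum degree, so that it combines with greedy coloring~\cite{SW}. Mubayi and Verstra\"ete~\cite{MV} use affine planes in a related coloring problem for unions of cliques.

\section{Model and benchmarks}\label{sec:model}
We use the model of~\cite{KMS} and the notation of~\cite{Zhou}. An instance consists of a number $n$ of agents, a set $M$ of $m$ goods, and nonnegative additive valuations $v_1,\dots,v_k$ on $M$. All of these are known at the start. In round $j$, an agent announces a type $t_j\in[k]$ and receives a bundle $T_j$ of unallocated goods, which she keeps. Types may repeat or never appear. The last agent takes whatever is left.

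Both benchmarks refer to the full set $M$ and to all $n$ agents. The MMS and TPS of type $t$ are
\[
 \mu_t=\max_{U_1\sqcup\dots\sqcup U_n=M}\ \min_i v_t(U_i),
 \qquad
 d_t=\max\Bigl\{y\ge0:\sum_{g\in M}\min\{v_t(g),y\}\ge ny\Bigr\}.
\]
When values are capped at $\mu_t$, each part of an MMS partition is still worth at least $\mu_t$. Hence
\begin{equation}\label{eq:capped}
 \sum_{g\in M}\min\{v_t(g),y\}\ge ny\qquad\text{for }y\in\{\mu_t,d_t\},
\end{equation}
and $\mu_t\le d_t$.

\paragraph{Policy guarantees.}
Let $\alpha_k$ be the supremum of $x\in[0,1]$ such that every instance with $k$ types has a deterministic policy with $v_{t_j}(T_j)\ge x\mu_{t_j}$ for all type sequences and all $j$. Define $\alpha_k^{\TPS}$ in the same way with $d_t$ in place of $\mu_t$. Then $\alpha_k^{\TPS}\le\alpha_k$. Both quantities are nonincreasing in $k$, since a type can be listed twice.

\paragraph{Computational model.}
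Values are explicit rationals. A policy runs in polynomial time if its preprocessing and each of its rounds do. If $S_i$ is the value to $t$ of all but its $i$ best goods, then $d_t=\min_{0\le i\le\min(m,n-1)}S_i/(n-i)$~\cite[Lemma~2.1]{Zhou}, so TPS can be computed in polynomial time. We assume $M\ne\varnothing$, since otherwise all shares vanish.

\section{A deterministic guarantee with the optimal second-order term}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\ge10^8$ and $K=k-1$. Let $p$ be the integer with $p(p-1)<K\le p(p+1)$, and put
\[
 \lambda_k=p-\frac{p(p+1)-K}{p+1+\frac{K(K-1)}{p(p-1)^2}} .
\]
On every instance with $k$ types and every type sequence, Algorithm~\ref{alg:main} with $\lambda=\lambda_k$ and $y_t=d_t$ gives each agent $j$ a bundle worth at least $d_{t_j}/\lambda_k$ to her. It runs in polynomial time. Consequently,
\[
 \alpha_k\ge\alpha_k^{\TPS}\ge\frac1{\lambda_k}>\frac1{\sqrt k-\frac12+\frac3{\sqrt k}} .
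\]
\end{theorem}

By monotonicity, $\alpha_k\ge1/\max\{\sqrt k,10^4\}$ for every $k$. We have not optimized the threshold, and for $k\le4\cdot10^7$ the lower bounds in~\cite{Zhou} are better than this.

\paragraph{Overview and choice of parameters.}
Suppose that $K=q(q+1)$ and that $r$ agents remain. Suppose also that each of the $K$ other types needs a particular set of $r$ goods and can spare only one of them now. Make each set a clique. If greedy coloring with $qr$ colors fails, some subgraph has minimum degree at least $qr$. It has more than $qr$ vertices, and each of them lies in at least $q+1$ cliques. This requires more than $Kr$ incidences, which is impossible. So $qr$ colors suffice. The current agent values the goods at $r$ shares or more, and thus some color class gives her $1/q$ of a share.

A real bundle must do more. It must take little of any type's small goods, and it must leave most types better off, since other demanding agents may follow. Sections~\ref{sec:cores}--\ref{sec:first} achieve both without lowering the fraction.

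To cover Section~\ref{sec:plateau} as well, we analyze the algorithm for all $K=k-1$, integers $p$, and rationals $\lambda$ with
\begin{equation}\label{eq:standing}
 p\ge10^4,\qquad p(p-1)<K\le p(p+2),\qquad p-1<\lambda\le p .
\end{equation}
The benchmark $y_t$ may be $d_t$ or $\mu_t$, and the target is $\beta y_t$, where $\beta=1/\lambda$. Define
\[
 \kappa_i=\frac{K(K-1)}{i(i-1)^2},\qquad \Lambda=p(p+1)-(p+1+\kappa_p)(p-\lambda).
\]
The number $\lambda_k$ is chosen so that $\Lambda=K$. From~\eqref{eq:standing} we have $k\le(p+1)^2<(\lambda+2)^2$, $K(K-1)>p^2(p-1)^2$, and $\kappa_{p-1}\le(p+1)^4/(p-2)^3$. Therefore
\begin{equation}\label{eq:numbers}
 \lambda>9999,\qquad k\le1.001\lambda^2,\qquad p<\kappa_p<\kappa_{p-1}\le1.01p .
\end{equation}
Expanding the definition of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
 \lambda^2+\lambda-\Lambda=(\kappa_p-p)(p-\lambda)+(p-\lambda)^2\ge0 .
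\end{equation}
The later rounds use the constants $h=\lfloor\lambda/8\rfloor$, $b=2h$, and $c=b^2/2000$.

\subsection{Weights and the allocation rule}
Call a type \emph{protected} if $y_t>0$. Its initial weights are
\begin{equation}\label{eq:weights}
 w_t(g)=\begin{cases}1&\text{if }v_t(g)\ge\beta y_t,\\ v_t(g)/y_t&\text{otherwise.}\end{cases}
\end{equation}
Thus every good that meets the target alone is rounded up to weight one. All functions on goods are extended additively to sets. At the start of a round, $R$ is the set of unallocated goods and $r$ is the number of unserved agents, including the current one. The counter $s$ records how many rounds have used \textsc{FirstBundle} or \textsc{Select}. Ties are broken in a fixed order.

\begin{algorithm}[tb]
\caption{\emph{Color-and-Select} with target $\beta=1/\lambda$ and benchmarks $y_t$}\label{alg:main}
\small
\begin{algorithmic}[1]
\State Set $R\gets M$ and $s\gets0$, and define $w_t$ by~\eqref{eq:weights} for each protected $t$.
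\For{$j=1,\dots,n$}
 \State Observe $A=t_j$ and set $r\gets n-j+1$.
 \If{$r=1$} $T_j\gets R$.
 \ElsIf{$y_A=0$} $T_j\gets\varnothing$.
 \ElsIf{some $g\in R$ has $w_A(g)\ge\beta$} $T_j\gets\{g\}$.
 \ElsIf{$s=0$}
  \State Normalize the weights and set $T_j\gets\textsc{FirstBundle}$.
  \State Set $P_t\gets1+c\,w_t(T_j)$ for each protected $t$, and $s\gets1$.
 \Else
  \State $T_j\gets\textsc{Select}$ (Section~\ref{sec:later}).
  \State Set $P_t\gets P_t\prod_{g\in T_j}(1+(b-1)w_t(g))$ for each protected $t$, and $s\gets s+1$.
 \EndIf
 \State Give $T_j$ to the agent and set $R\gets R\setminus T_j$.
 \State If $s\ge1$, scale each $w_t$ with $w_t(R)>r-1+s$ down to total $r-1+s$.
\EndFor
\Procedure{FirstBundle}{}
 \State Split $R$ into $F,X,Z$ by~\eqref{eq:split}. Set $J\gets\lfloor\lambda r-a(Z)\rfloor$ and $V\gets X$.
 \State While some good of $V$ has fewer than $J$ neighbors in $V$, delete it from $V$.
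 \If{$V=\varnothing$}
  \State Color $X$ greedily with $J$ colors in reverse order of deletion.
  \State Let $C_1,\dots,C_J$ be the color classes, some possibly empty.
 \Else\Comment{reached only in Section~\ref{sec:plateau}}
  \State Set $J\gets\lceil2\lambda r/5\rceil$. Let $C_1,\dots,C_J$ be singletons holding the $J$ goods of $X$ with largest $a$.
 \EndIf
 \State \Return $\textsc{Fill}(C_1,\dots,C_J)$ (Section~\ref{sec:fill}).
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[What the weights certify]\label{lem:weights}
Let $t$ be protected. At all times, $w_t(G)\ge\beta$ implies $v_t(G)\ge\beta y_t$. At the start of every round with $s=0$, we have $w_t(R)\ge r$.
\end{lemma}
\begin{proof}
The algorithm only lowers weights, so it is enough to check the first claim for~\eqref{eq:weights}. If $G$ contains a good of weight one, that good meets the target. Otherwise $v_t(G)=y_tw_t(G)$. For the second claim, \eqref{eq:capped} gives $w_t(M)\ge n$. Each nonfinal round that leaves $s=0$ removes at most one good and changes no weight.
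\end{proof}

\paragraph{The first bundle.}
From here to the end of Section~\ref{sec:first}, fix the round that calls \textsc{FirstBundle}, and let $A$ be the arriving type. Put $a(g)=\lambda v_A(g)/y_A$. No single good satisfies the agent, so Lemma~\ref{lem:weights} gives
\[
 0\le a(g)<1\quad(g\in R),\qquad a(R)\ge\lambda r .
\]
To \emph{normalize} a protected type $t$, we lower its weights to total exactly $r$. If it has at least $r$ goods of weight one in $R$, keep $r$ of them and set all other weights to zero. Otherwise keep its goods of weight one and scale the other weights down by a common factor. Afterwards $w_t(R)=r$, every weight is one or less than $\beta$, and $w_A(g)\le\beta a(g)$.

Let $\mathcal T$ be the set of protected types other than $A$, so $|\mathcal T|\le K$. For $t\in\mathcal T$, let $B_t=\{g\in R:w_t(g)=1\}$, so $|B_t|\le r$. Let $u_t$ equal $w_t$ outside $B_t$ and zero on $B_t$. Two distinct goods are \emph{neighbors} if some $B_t$ contains both. The \emph{degree} and \emph{load} of a good are
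\[
 \deg(g)=|\{t\in\mathcal T:g\in B_t\}|,\qquad \ell(g)=\sum_{t\in\mathcal T}w_t(g).
\]
Note that degree counts sets and not neighbors. We have $\deg(g)\le\ell(g)$ and $\ell(R)\le Kr$. Split $R$ into
\begin{equation}\label{eq:split}
 F=\{g:\ell(g)\le\lambda/10\},\qquad
 X=\{g:\lambda/10<\ell(g)\le4\lambda a(g)\},\qquad
 Z=R\setminus(F\cup X).
\end{equation}
The goods in $F$ are cheap for the other types. Those in $Z$ are too costly for their value and will not be used in this round. Call $G\subseteq R$ \emph{safe} if
\begin{equation}\label{eq:safe}
 a(G)\ge1,\qquad \max_t w_t(G)\le1.01,\qquad \sum_t w_t(G)\le18\lambda,
\end{equation}
where $t$ ranges over all protected types, including $A$.

\subsection{Subgraphs that resist coloring}\label{sec:cores}
For $\rho>0$, a nonempty set $V\subseteq R$ is a \emph{$\rho$-core} if, for each $g\in V$, the sets $B_t$ containing $g$ together cover at least $\rho r$ goods of $V$. In a $\rho$-core, $|V|\ge\rho r$ and every good has degree at least $\rho$. The next lemma bounds the number of goods that attain the smallest possible integer degree.

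\begin{lemma}[Incidences in a core]\label{lem:fisher}
Let $i\ge2$ be an integer and $i-1<\rho\le i$. Every $\rho$-core $V$ satisfies
\[
 \deg(V)\ge(i+1)|V|-\kappa_i(i-\rho)r .
\]
\end{lemma}
\begin{proof}
All goods of $V$ have degree at least $i$. Let $L$ consist of those with degree exactly $i$. It suffices to show $|L|\le\kappa_i(i-\rho)r$.

For $g,g'\in V$, possibly equal, let $\nu(g,g')$ be the number of $t\in\mathcal T$ with $g,g'\in B_t$. Fix $g\in L$. The numbers $\nu(g,g')$, for $g'\in V$, sum to at most $ir$, and at least $\rho r$ of them are nonzero. Hence $\sum_{g'\in V}(\nu(g,g')-1)^+\le(i-\rho)r$. Since $\nu(g,g')\le i$, summing over $g\in L$ gives
\[
 \sum_{g,g'\in L}\nu(g,g')(\nu(g,g')-1)\le i(i-\rho)r\,|L| .
\]
The left side equals $\sum_{t\ne t'}|B_t\cap B_{t'}\cap L|^2$, taken over ordered pairs of types in $\mathcal T$. There are at most $K(K-1)$ such pairs, and $\sum_{t\ne t'}|B_t\cap B_{t'}\cap L|=i(i-1)|L|$. By Cauchy--Schwarz, the left side is at least $i^2(i-1)^2|L|^2/(K(K-1))$. Comparing the two bounds proves the claim.
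\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
Let $x\ge0$, and let $V$ be a $\rho$-core with $\rho>\lambda-x$. Then $\deg(V)>(\Lambda-3\lambda x)r$.
\end{lemma}
\begin{proof}
Write $I=\deg(V)/r$. By~\eqref{eq:numbers}, both $p+1+\kappa_p$ and $p+\kappa_{p-1}$ are at most $3\lambda$.

If $\rho>p$, every degree in $V$ is at least $p+1$ and $|V|>pr$. Thus $I>p(p+1)\ge\Lambda$.

If $p-1<\rho\le p$, Lemma~\ref{lem:fisher} with $i=p$ gives
\[
 I\ge(p+1)\rho-\kappa_p(p-\rho)=\Lambda+(p+1+\kappa_p)(\rho-\lambda)>\Lambda-3\lambda x .
\]

In the remaining cases it is enough to prove $I\ge\Lambda-3\lambda(\lambda-\rho)$, because $\lambda-\rho<x$. If $p-2<\rho\le p-1$, Lemma~\ref{lem:fisher} with $i=p-1$ gives
\[
 I\ge p(p-1)-(p+\kappa_{p-1})(p-1-\rho)\ge p(p-1)-3\lambda(p-1-\rho).
\]
Since $\kappa_p>p$, we also have
\[
 \Lambda=p^2-1-\kappa_p+(p+1+\kappa_p)(\lambda-p+1)\le p(p-1)+3\lambda(\lambda-p+1).
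\]
These two inequalities give the required bound.

Finally, let $\rho\le p-2$, so that $\lambda-\rho>1$. By~\eqref{eq:Lambda},
\[
 I\ge\rho^2\ge\lambda^2-2\lambda(\lambda-\rho)\ge\Lambda-\lambda-2\lambda(\lambda-\rho)\ge\Lambda-3\lambda(\lambda-\rho).\qedhere
\]
\end{proof}

\subsection{Adding the cheap goods}\label{sec:fill}
A \emph{seed} is a subset of $X$, possibly empty, in which no two goods are neighbors. The procedure \textsc{Fill} receives $J$ disjoint seeds. If some seed has $a$-value at least one, it returns the shortest initial segment of that seed with $a$-value at least one.

Otherwise it treats the seeds as bins and inserts the goods of $F$ one at a time. For a bin $C$ and $t\in\mathcal T$, define
\[
 \phi_t(C)=\prod_{g\in C\cap F}\bigl(1+\lambda u_t(g)\bigr),\qquad
 \Phi=\sum_{t\in\mathcal T}\Bigl(\sum_C\phi_t(C)\Bigr)\prod_{g\in F\text{ not yet inserted}}\Bigl(1+\frac{2\lambda u_t(g)}J\Bigr).
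\]
A bin $C$ is \emph{available} for $g$ if
\[
 \text{(i) $C$ contains no neighbor of $g$,}\qquad
 \text{(ii) }\ell(C\cap F)\le13\lambda,\qquad
 \text{(iii) }\sum_{t\in\mathcal T}\phi_t(C)\le3000K .
\]
Each good goes to the available bin that minimizes the new value of $\Phi$. The procedure stops as soon as a bin reaches $a$-value one, and returns that bin.

\begin{lemma}[Completing the seeds]\label{lem:fill}
Let $C_1,\dots,C_J$ be disjoint seeds with $J\ge2\lambda r/5$ and $\sum_ia(C_i)+a(F)\ge J$. Then \textsc{Fill} returns a safe bundle.
\end{lemma}
\begin{proof}
\emph{Insertion never fails.}
We show by induction that $\Phi\le e^5KJ$. Initially every $\phi_t(C)$ is one. Since $u_t(F)\le r$, we have $\Phi\le KJ\exp(2\lambda r/J)\le e^5KJ$.

Consider the next good $g$. It has at most $\deg(g)r\le\lambda r/10\le J/4$ neighbors, so (i) fails for at most $J/4$ bins. Condition (ii) fails for at most $Kr/(13\lambda)\le1.001\lambda r/13<J/5$ bins. Since $\sum_C\sum_t\phi_t(C)\le\Phi$ and $e^5<150$, condition (iii) fails for at most $J/20$ bins. Hence at least $J/2$ bins are available.

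Inserting $g$ into $C$ increases $\sum_{C'}\phi_t(C')$ by $\lambda u_t(g)\phi_t(C)$. Averaged over the available bins, this increase is at most $(2\lambda u_t(g)/J)\sum_{C'}\phi_t(C')$. The factor for $g$ leaves the product in $\Phi$ at the same time. So the new value of $\Phi$ is on average at most the old value, and the minimizing bin does not increase it.

If all of $F$ were inserted and every bin had $a$-value below one, we would have $\sum_ia(C_i)+a(F)<J$. Thus the procedure returns a bundle $G$.

\emph{The bundle is safe.}
In either branch, $1\le a(G)<2$ and no two goods of $G$ are neighbors. In particular $w_A(G)<2\beta$. Every good of $X$ has $a(g)\ge\ell(g)/(4\lambda)>1/40$, so $|G\cap X|\le40$.

If $G$ is an initial segment of a seed, then $\ell(G)\le4\lambda a(G)<8\lambda$. Otherwise its seed has load below $4\lambda$, and (ii) held before the last insertion. This gives $\ell(G)\le4\lambda+13\lambda+\lambda/10$. In both cases $\ell(G)+w_A(G)\le18\lambda$.

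Now fix $t\in\mathcal T$. Each factor of $\phi_t$ is below two, and (iii) held before the last insertion, if there was one. Hence $\phi_t(G)\le6000K$. The inequality $2^z\le1+z$ on $[0,1]$ gives $\lambda u_t(G\cap F)\le\log_2(6000K)$. As $G$ contains at most one good of $B_t$,
\[
 w_t(G)\le1+\frac{40+\log_2(6000K)}\lambda\le1+\frac{40+\log_2(12000\lambda^2)}{\lambda}\le1.01 .
\]
For the last step, the fraction is decreasing for $\lambda\ge9999$, and its numerator is below $81$ at $\lambda=9999$.
\end{proof}

\subsection{The first bundle}\label{sec:first}
\begin{lemma}[A safe bundle or a core]\label{lem:first}
Let $V$ be the set left by the deletions in \textsc{FirstBundle}, and put $x=a(Z)/r$. If $V$ is empty, the procedure returns a safe bundle. Otherwise $V$ is a $\rho$-core for some $\rho>\lambda-x$, and
\[
 \lambda x<K-\Lambda .
\]
In particular, if $\Lambda=K$, the first bundle is safe.
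\end{lemma}
\begin{proof}
The definition of $Z$ gives $4\lambda a(Z)\le\ell(Z)\le Kr$. Hence $a(Z)\le0.251\lambda r$, and $J=\lfloor\lambda r-a(Z)\rfloor$ is at least $2\lambda r/5$.

Suppose $V$ is empty. In reverse order of deletion, each good of $X$ has fewer than $J$ earlier neighbors, so the greedy coloring succeeds. Its classes are disjoint seeds, and $a(X)+a(F)=a(R)-a(Z)\ge J$. Lemma~\ref{lem:fill} applies.

Suppose $V$ is not empty. Each $g\in V$ has at least $J\ge1$ neighbors in $V$. The sets containing $g$ cover these neighbors and $g$ itself. So $V$ is a $\rho$-core with $\rho=(J+1)/r>\lambda-x$. Since $V$ is disjoint from $Z$, Lemma~\ref{lem:stability} yields
\[
 (\Lambda-3\lambda x)r<\deg(V)\le\ell(R)-\ell(Z)\le(K-4\lambda x)r .
\]
Thus $\lambda x<K-\Lambda$, which is impossible when $\Lambda=K$.
\end{proof}

\subsection{Later samples}\label{sec:later}
This subsection follows Zhou~\cite[Section~3]{Zhou}. We include the proofs because our constants and starting state differ. In a round with $s\ge1$, put $N=r+s$, and define the \emph{deficit} $D_t=N-w_t(R)$.

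\textsc{Select} sorts $R$ by nonincreasing weight for the arriving type and cuts the list into consecutive buckets of $hN$ goods. A shorter last bucket is ignored. It takes one good from each full bucket, with the objective
\[
 \Psi(G)=\sum_{t\text{ protected}}P_t\prod_{g\in G}\bigl(1+(b-1)w_t(g)\bigr).
\]
It treats the buckets in order. In each, it fixes the good that minimizes the conditional expectation of $\Psi$ when the remaining choices are independent and uniform. This expectation is computed by replacing each undecided factor by its mean over the bucket. The final value of $\Psi$ is at most its unconditional expectation.

\begin{lemma}[Deficits]\label{lem:deficit}
Suppose the first bundle is safe. At the start of every later round, each protected type has $D_t\ge0$. It has $D_t\le1.01$ if $s=1$, and
\[
 D_t\le3-\beta+\tfrac34(s-2)\qquad\text{if }s\ge2 .
\]
\end{lemma}
\begin{proof}
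We prove by induction that
\begin{equation}\label{eq:invariant}
 D_t\ge0,\qquad b^{D_t}\le P_t,\qquad \sum_tP_t\le8^{s-1}b^3/16 .
\end{equation}
By~\eqref{eq:numbers}, $b\ge2498$ and $\lambda<4b+8\le4.01b$. Hence $k\le16.1b^2$. Also $b^{0.99}>2000$, so $c\ge b^{1.01}$.

Just after the first bundle $G$, we have $D_t=w_t(G)\in[0,1.01]$. Convexity gives $b^z\le1+cz$ on this interval, so $b^{D_t}\le P_t$. By~\eqref{eq:safe},
\[
 \sum_tP_t\le k+18c\lambda\le16.1b^2+0.037b^3\le b^3/16 .
\]

An empty or singleton round lowers $N$ by one and removes at most one unit of weight. After scaling, the deficit is $\max\{0,D_t-1+w_t(T_j)\}\le D_t$. Such a round changes neither $s$ nor $P_t$. It preserves~\eqref{eq:invariant}, and it preserves $D_t\le1.01$ while $s=1$.

A \textsc{Select} round keeps $N$ fixed and adds $w_t(T_j)$ to $D_t$. Since $b^z\le1+(b-1)z$ on $[0,1]$, the update of $P_t$ preserves $b^{D_t}\le P_t$. The means of $w_t$ over the full buckets sum to at most $w_t(R)/(hN)\le1/h$. By independence, the expectation of $\Psi$ is at most $e^{(b-1)/h}\sum_tP_t\le8\sum_tP_t$. This proves~\eqref{eq:invariant}.

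For $s\ge2$, it follows that $b^{D_t}\le8^{s-2}b^3/2$. Take logarithms to base $b$, and use $\log_b2\ge\beta$ and $\log_b8\le3/4$.
\end{proof}

\subsection{Proof of the value guarantee}
\begin{lemma}[A safe first bundle suffices]\label{lem:suffices}
Assume~\eqref{eq:standing}. If \textsc{FirstBundle} is never called, or if it returns a safe bundle, then every agent $j$ receives value at least $\beta y_{t_j}$.
\end{lemma}
\begin{proof}
Only protected types need attention. The recipient of the first bundle is satisfied because $a(T_j)\ge1$. For every other agent, with type $A$, it is enough by Lemma~\ref{lem:weights} to show $w_A(T_j)\ge\beta$. This is immediate for singletons.

The last agent has $w_A(R)\ge1$ if $s=0$. Otherwise $N=s+1$. Lemma~\ref{lem:deficit} then gives $w_A(R)\ge0.99$ for $s=1$, and $w_A(R)\ge\beta+(s-2)/4$ for $s\ge2$.

In a \textsc{Select} round, $N\ge s+2$, and Lemma~\ref{lem:deficit} gives $D_A\le3N/4$. So $w_A(R)\ge N/4$. We now use the bucket argument of Chawla et al.~\cite{SOS}. All weights $w_A(g)$ are below $\beta$, so the first bucket weighs at most $hN\beta$. Every other bucket, including a short last one, weighs at most $hN$ times the good chosen from the bucket before it. Hence $N/4\le hN(\beta+w_A(T_j))$, and $w_A(T_j)\ge1/(4h)-\beta\ge\beta$.
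\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $K\ge10^8-1$, we have $p\ge10^4$. The inequalities $0\le p(p+1)-K\le2p-1$ and $\kappa_p>p$ give $p-1<\lambda_k\le p$. So~\eqref{eq:standing} holds with $\lambda=\lambda_k$, and $\Lambda=K$. Lemmas~\ref{lem:first} and~\ref{lem:suffices} give the guarantee.

To estimate $\lambda_k$, note that $K\le p(p+1)$ implies $\kappa_p\le(p^3+2p^2-1)/(p-1)^2<p+5$. By~\eqref{eq:Lambda}, $\lambda_k^2+\lambda_k<K+6$. Therefore
\[
 \lambda_k<\sqrt{k+21/4}-\tfrac12<\sqrt k-\tfrac12+\tfrac3{\sqrt k}.
\]
Lemma~\ref{lem:time} bounds the running time.
\end{proof}

\subsection{Running time}
\begin{lemma}\label{lem:time}
Given the numbers $y_t$, Algorithm~\ref{alg:main} runs in polynomial time.
\end{lemma}
\begin{proof}
The number of bins is at most $\lambda r\le a(R)\le m$. Deletion, coloring, \textsc{Fill}, and \textsc{Select} therefore use a number of arithmetic operations polynomial in $k$ and $m$. The normalized weights have polynomial bit length. At any later time, $w_t$ is the normalized weight function times a single factor. This factor is one or an integer of size at most $n$ divided by the normalized weight of a set of goods, so it also has polynomial length. Each $P_t$, each $\phi_t(C)$, and each product in $\Phi$ or in a conditional expectation of $\Psi$ has $O(m)$ factors of polynomial length.
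\end{proof}

\section{Binary valuations on finite planes}\label{sec:planes}
For each prime power $q$, there is an affine plane with $q^2$ points and $q^2+q$ lines of size $q$. There is also a projective plane with $q^2+q+1$ points and as many lines, each of size $q+1$. In both, any two points lie on a line.

\begin{proposition}[Planes as obstructions]\label{prop:upper}
Let $q$ be a prime power. Then $\alpha_k\le1/q$ for $k\ge q^2+q+1$, and $\alpha_k^{\TPS}\le(q+1)/(q^2+q+1)$ for $k\ge q^2+q+2$. Both bounds are witnessed by binary valuations.
\end{proposition}
\begin{proof}
Take the points of a plane as goods, and let $n$ be the size of a line. One type values every good at one. Each line has a type that values its points at one and all others at zero. A line type has MMS and TPS equal to one.

The all-goods type arrives first. If she takes two or more goods, let the other $n-1$ agents have the type of a line through two of them. At most $n-2$ points of that line remain, so one agent receives value zero. A policy with a positive guarantee therefore gives the first agent value at most one. In the affine plane her MMS is $q$. In the projective plane her TPS is $(q^2+q+1)/(q+1)$. Monotonicity extends the bounds to larger $k$.
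\end{proof}

\begin{corollary}[Exact values and asymptotics]\label{cor:exact}
For every prime power $q\ge10^4$,
\[
 \alpha_{q^2+q+1}=\alpha^{\TPS}_{q^2+q+1}=\frac1q,\qquad
 \alpha^{\TPS}_{q^2+q+2}=\frac{q+1}{q^2+q+1}.
\]
For $k\ge10^8$,
\[
 \sqrt k-O(k^{0.2625})\le\frac1{\alpha_k}\le\frac1{\alpha_k^{\TPS}}<\sqrt k-\frac12+\frac3{\sqrt k}.
\]
In particular, $\lim_k\sqrt k\,\alpha_k=1$ and $\limsup_k(1/\alpha_k-\sqrt k)=-\frac12$, and the same holds for $\alpha_k^{\TPS}$.
\end{corollary}
\begin{proof}
For $k=q^2+q+1$ we have $p=q$ and $\lambda_k=q$. For $k=q^2+q+2$ we have $p=q+1$ and $\kappa_p=q+1+1/q$, so
\[
 \lambda_k=q+1-\frac{2q+1}{2q+3+1/q}=q+\frac1{q+1}.
\]
In both cases Theorem~\ref{thm:main} meets Proposition~\ref{prop:upper}.

Baker, Harman, and Pintz~\cite{BHP} proved that $[z-z^{0.525},z]$ contains a prime for all sufficiently large $z$. Such a prime $q$ for $z=\sqrt k-1$ satisfies $q^2+q+1\le k$, and Proposition~\ref{prop:upper} gives $1/\alpha_k\ge q$. The upper estimate is Theorem~\ref{thm:main}. The limit superior is attained along $k=q^2+q+1$, where $\sqrt k=q+\frac12+O(1/q)$.
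\end{proof}

\begin{remark}[Small failure probabilities]
In the affine instance, a deterministic policy with a target above $1/q$ fails on one of $q^2+q$ fixed sequences. So a randomized policy fails on one of them with probability at least $1/(q^2+q)>1/k$. Our upper bounds on $\alpha_k$ thus also hold for randomized policies that may fail with probability $1/k$ on each fixed sequence. This answers the last question in~\cite[Section~6]{Zhou} for failure probability $\varepsilon/k$ with $0<\varepsilon\le1$: the limit asked for there is $1$.
\end{remark}

\section{How many more types can maximin share tolerate?}\label{sec:plateau}
The projective plane lowers the TPS optimum because the all-goods type has a fractional share. An MMS partition cannot split goods. If every good is worth less than $1/q$ of the share, each part needs at least $q+1$ goods. A few extra types cannot make that many goods costly, and we use the cheap ones to complete a bundle.

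\begin{theorem}\label{thm:plateau}
For every integer $q\ge10^4$ and every $k\le q^2+q+1+q/300$, we have $\alpha_k\ge1/q$. Given the values $\mu_t$, the policy runs in polynomial time. If $q$ is also a prime power, then
\[
 \alpha_k=\frac1q\qquad\text{for all }q^2+q+1\le k\le q^2+q+1+\frac q{300},
\]
and $\alpha_k^{\TPS}<\alpha_k$ for each such $k$ except the first.
\end{theorem}
\begin{proof}
The statements for prime powers follow from the lower bound and Proposition~\ref{prop:upper}. To prove the lower bound, put $\theta=1/300$. By repeating types, assume $q^2+q\le K\le q^2+q+\theta q$. Run Algorithm~\ref{alg:main} with $p=\lambda=q$ and $y_t=\mu_t$. Then~\eqref{eq:standing} holds and $\Lambda=q(q+1)$. By Lemmas~\ref{lem:first}, \ref{lem:suffices}, and~\ref{lem:time}, we need only show that the first bundle is safe when the deletions leave a nonempty set $V$.

\emph{Few goods are costly.}
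Lemma~\ref{lem:first} gives $x<\theta$, so $V$ is a $(q-\theta)$-core. Write $|V|=(q-\theta)r+\sigma$ with $\sigma\ge0$. Let $Y=X\cup Z$ be the set of goods with load above $q/10$. By Lemma~\ref{lem:fisher} and~\eqref{eq:numbers},
\[
 (q^2+q+\theta q)r\ge\ell(R)\ge\deg(V)+\frac q{10}|Y\setminus V|
 \ge(q+1)|V|-1.01\theta qr+\frac q{10}|Y\setminus V| .
\]
Rearranging gives
\[
 (q+1)\sigma+\frac q{10}|Y\setminus V|\le(q+1)\theta r+2.01\theta qr\le3.1\theta qr .
\]
Hence $\sigma+|Y\setminus V|\le31\theta r<r/8$. Since $V\subseteq X$ and $Z\subseteq Y\setminus V$, we obtain
\begin{equation}\label{eq:few}
 |Y|\le qr+r/8,\qquad |Z|\le r/8,\qquad |X|\ge(q-\theta)r .
\end{equation}

The procedure now sets $J=\lceil2qr/5\rceil$, and~\eqref{eq:few} shows that $J\le|X|/2$. Define the \emph{gap} of a good by $\gamma(g)=1-a(g)>0$. The seeds are the $J$ goods of $X$ with the smallest gaps. Lemma~\ref{lem:fill} applies if their gaps sum to at most $a(F)$. It is therefore enough to find at least $J$ goods of $X$ with total gap at most $a(F)$.

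\emph{The cheap goods have large value.}
Suppose $a(F)\ge r/8$. Since $a(Y)\ge qr-a(F)$,
\[
 \gamma(X)\le\gamma(Y)=|Y|-a(Y)\le r/8+a(F)\le2a(F).
\]
As $J\le|X|/2$, the $J$ smallest gaps in $X$ sum to at most $a(F)$.

\emph{The cheap goods have small value.}
Suppose $a(F)<r/8$. Each of the $n-r$ earlier rounds removed at most one good. So at least $r$ parts $U_1,\dots,U_r$ of an MMS partition for $A$ lie wholly in $R$. Each has $a(U_i)\ge q$. Put $n_i=|U_i\cap Y|$. Every good has $a(g)<1$, so $a(U_i\cap F)\ge q-n_i$. Hence
\[
 \sum_i(q-n_i)^+\le a(F)<r/8 .
\]
By~\eqref{eq:few}, $\sum_i(n_i-q)\le r/8$, and therefore $\sum_i(n_i-q)^+<r/4$. Thus fewer than $3r/8$ of these parts have $n_i\ne q$. At most $r/8$ of them meet $Z$.

More than $r/2$ parts therefore consist of exactly $q$ goods of $X$ and some goods of $F$. Each such part satisfies
\[
 \gamma(U_i\cap X)=q-a(U_i\cap X)\le a(U_i\cap F).
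\]
Together they supply more than $qr/2\ge J$ goods of $X$ with total gap at most $a(F)$.
\end{proof}

\section{Open questions}
Is $1/\alpha_k=\sqrt k-O(1)$ for all $k$? Our upper bound on $1/\alpha_k$ has this form. The lower bound loses the distance to the preceding prime power, so better pair coverings between consecutive planes would narrow the gap.

The constants $10^4$ and $1/300$ come from convenient estimates. For which small prime powers does $\alpha_{q^2+q+1}=1/q$ hold, and how long is the interval on which $\alpha_k=1/q$? Theorem~\ref{thm:plateau} uses the values $\mu_t$, which are NP-hard to compute. Can the same guarantee be attained in polynomial time without them?

For randomized policies with failure probability $\varepsilon/k$, the leading coefficient remains undetermined here when $\varepsilon>1$.

\section*{Use of generative AI}
This manuscript was produced by an AI model. The proofs have not been machine-checked, and none relies on a computer enumeration.

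\begin{thebibliography}{99}\small
\bibitem{BEF} M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. In \emph{Proc.\ WINE}, 2022.
\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz. The difference between consecutive primes, II. \emph{Proc.\ London Math.\ Soc.} 83:532--562, 2001.
\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{J.\ Political Economy} 119:1061--1103, 2011.
\bibitem{SOS} S.~Chawla, Z.~Huang, P.~Kulkarni, R.~Mehta, and P.~Shahkar. Single-or-Sample: Online fair allocation for combinatorial agents. arXiv:2609.32286, 2026.
\bibitem{ChenZhu} T.~Chen and H.~Zhu. Online fair division with maximin share information. arXiv:2612.05266, 2026.
\bibitem{Fur} Z.~F\"uredi. Covering pairs by $q^2+q+1$ sets. \emph{J.\ Combin.\ Theory Ser.~A} 54:248--271, 1990.
\bibitem{Hor} D.~Horsley. Generalising Fisher's inequality to coverings and packings. \emph{Combinatorica} 37, 2017. arXiv:1409.0485.
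\bibitem{KMS} P.~Kulkarni, R.~Mehta, and P.~Shahkar. Online fair division: Towards ex-post constant MMS guarantees. arXiv:2503.02088, 2025.
\bibitem{LLMW} H.~Li, Z.~Lin, H.~Miao, and X.~Wu. MMS allocation for chores with online agent arrivals. arXiv:2609.10960, 2026.
\bibitem{MV} D.~Mubayi and J.~Verstra\"ete. Coloring hypergraphs that are the union of nearly disjoint cliques. arXiv:2304.04855, 2023.
\bibitem{Raghavan} P.~Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{J.\ Comput.\ System Sci.} 37:130--143, 1988.
\bibitem{Sch} J.~Sch\"onheim. On coverings. \emph{Pacific J.\ Math.} 14:1405--1411, 1964.
\bibitem{SW} G.~Szekeres and H.~S. Wilf. An inequality for the chromatic number of a graph. \emph{J.\ Combin.\ Theory} 4:1--3, 1968.
\bibitem{Tod} D.~T. Todorov. Lower bounds for coverings of pairs by large blocks. \emph{Combinatorica} 9:217--225, 1989.
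\bibitem{ZBW} S.~Zhou, R.~Bai, and X.~Wu. Multi-agent online scheduling: MMS allocations for indivisible items. arXiv:2304.13405, 2023.
\bibitem{Zhou} Z.~Zhou. An order-optimal square-root bound for online maximin share allocation with known types. arXiv:2611.31732, 2026.
\end{thebibliography}

\end{document}
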